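# Intrinsic chirality of complete multipartite graphs by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan and Fletcher classified the complete multipartite graphs that have an achiral embedding in $S^3$. Their proof relies on Smith theory and on a rigidity theorem derived from Thurston's hyperbolization. We give a short elementary proof of the full classification. The only obstruction we use is that a certain weighted crossing number is odd, and so differs from its negative.

## 1. Introduction

A graph embedded in $S^3$ is *achiral* if some orientation-reversing homeomorphism of $S^3$ maps it onto itself. A graph with no achiral embedding is *intrinsically chiral*.

Write $G+H$ for the join of two graphs, and $mG$ for the join of $m$ copies of $G$. The partite sets of a complete multipartite graph are its *parts*. A part is *odd* or *even* according to its size.

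**Theorem (Flapan–Fletcher [3]).** *A complete multipartite graph $G$ has an achiral embedding in $S^3$ if and only if it is of one of the following types. The constituent graphs are complete multipartite and may be empty.*

**(A)** *$G=4G_1+2G_2+G_3+R$, where the parts of $G_2$ are even, the parts of $G_3$ have size divisible by $4$, and one of the following holds:*

- (A1) *$R$ has at most one part;*
- (A2) *$R=K_{q,q}$ with $q$ odd;*
- (A3) *$R=K_{q,q,r}$ with $q$ odd and $r\equiv1\pmod 4$, and $G_1=\emptyset$;*
- (A4) *$R=K_{p,r}$ with $p\equiv2$ and $r\equiv1\pmod 4$;*
- (A5) *$R=K_{p,p'}$ with $p\equiv p'\equiv2\pmod 4$, and $G_1=\emptyset$.*

**(B)** *The list of sizes of the odd parts of $G$ is empty, $(q)$, $(1,1)$, $(1,1,q)$ or $(1,1,1,1)$.*

**(C)** *$G=F+Q$, where either*

- *$F$ is planar and $Q$ is $K_{1,1}$, $K_{2,2}$, or edgeless of even order; or*
- *$F$ is outerplanar (that is, $F+K_1$ is planar) and $Q$ is edgeless of odd order.*

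### Previous work

The only proof of the full theorem that I know is the original one. It starts from Flapan's rigidity theorem [2], which re-embeds a 3-connected graph so that a given symmetry is induced by a homeomorphism of finite order. That theorem rests on the Jaco–Shalen–Johannson decomposition, Thurston's hyperbolization and Mostow rigidity. Smith theory then describes the fixed sets. The achiral embeddings are built case by case from the edge embedding lemma of [5].

Special cases have elementary proofs based on the invariants of Wu and Simon (see [1, 10]). Flapan and Weaver [6] proved that $K_{4j+3}$ is intrinsically chiral for $j\ge1$, and Flapan, Fletcher and Nikkuni [4] reproved this for odd $j$ with a generalized Simon invariant. Nikkuni and Taniyama [9] used the Simon invariant to decide which symmetries of $K_5$ and $K_{3,3}$ reverse orientation.

### What is new

We prove the whole theorem without the rigidity theorem, without Smith theory, and without any structure theory of 3-manifolds. The homeomorphism is never made periodic. Beyond basic homology and general position, we use only Kuratowski's theorem and the fact that two generic closed plane curves cross an even number of times.

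The method of odd weighted crossing numbers comes from van Kampen [8], Wu, Simon and [4], and we prove what we need of it. There are two new ingredients:

1. An explicit rotation-invariant weighting on a double wheel with an axle (§2). It controls symmetries with arbitrarily long orbits, which need not preserve any Kuratowski subgraph.
2. A short argument that $K_5$, $K_{3,3}$ and these wheels force the entire classification (§3).

The constructions in §4 use the same three isometries as [3]. We treat types (A) and (B) together.

## 2. Odd weightings

Let $K$ be a finite graph. A *weighting* of $K$ is a symmetric integer function $z(e,f)$ on pairs of oriented edges, changing sign when either edge is reversed, such that:

- $z(e,f)=0$ unless $e$ and $f$ are disjoint;
- each *row* $z(e)=\sum_f z(e,f)\,f$ is a 1-cycle.

In such sums each edge is taken once, with either orientation. Weightings are the symmetric 2-cycles of [7]. Automorphisms of $K$ act on them.

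For a generic polygonal drawing $D$ of $K$ in the plane, put
$$c(z,D)=\sum_{\{e,f\}\text{ disjoint}} z(e,f)\,|D(e)\cap D(f)| \pmod 2 .$$
This does not depend on $D$. Given two drawings, match their vertices by a homeomorphism of the plane, put them in general position, and pass from one to the other by rerouting one edge $e$ at a time. The old and new routes of $e$ form a closed curve. It crosses the cycle $z(e)$ an even number of times, so $c$ is unchanged. Call $z$ *odd* if $c=1$.

**Lemma 1.** *Let $K\subset\mathbb R^3$ be an embedded graph with an odd weighting $z$. Let $h$ be a homeomorphism of $\mathbb R^3$ that maps $K$ onto itself and induces an automorphism $\sigma$. If $\sigma z=z$, then $h$ preserves orientation. If $\sigma z=-z$, then $h$ reverses orientation.*

*Proof.* Let $X=\{(x,y)\in\mathbb R^3\times\mathbb R^3:x\ne y\}$. The map $(x,y)\mapsto (x-y)/|x-y|$ is a homotopy equivalence $X\to S^2$. The chain $\sum_{e,f}z(e,f)\,e\times f$ lies in $X$. It is a cycle because the rows and columns of $z$ are cycles. Let $d(z)\in H_2(X)=\mathbb Z$ be its class.

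The map $h\times h$ acts on $H_2(X)$ as multiplication by $\deg h=\pm1$. To see this, compose $h$ with a translation so that it fixes $0$, and restrict to $(\mathbb R^3\setminus 0)\times\{0\}$. Hence
$$d(\sigma z)=\deg h\cdot d(z),$$
and it suffices to show that $d(z)\neq0$.

Approximate the embedding by a polygonal map whose vertical projection is a generic drawing $D$. A small homotopy keeps disjoint edges disjoint, so $d(z)$ is unchanged. Compute $d(z)$ by counting preimages of the north pole of $S^2$. Each crossing of disjoint edges $e,f$ gives exactly one preimage, which contributes $\pm z(e,f)$. Thus $d(z)\equiv c(z,D)=1\pmod 2$. ∎

For $k\ge3$, let $W'_k$ be the graph with vertices $a,b,u_i,v_i$ $(i\in\mathbb Z/k)$ and oriented edges
$$e=ab,\qquad \alpha_i=u_ia,\qquad \beta_i=bv_i,\qquad s_i=v_iu_i,\qquad r_i=u_iv_{i+1}.$$
The edges $s_i,r_i$ form a cycle, the *rim*. The edge $e$ is the *axle*.

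Contracting every $s_i$ gives a graph $W_k$, the join of the edge $ab$ with a $k$-cycle. The *rotation* of $W'_k$ or $W_k$ fixes $a$ and $b$ and adds $1$ to every index.

Parts (i) and (ii) of the next lemma are known [9].

**Lemma 2.** *Let a homeomorphism $h$ of $\mathbb R^3$ induce the automorphism $\sigma$ on an embedded graph $K$.*

- (i) *If $K=K_5$, then $h$ preserves orientation exactly when $\sigma$ is an even permutation.*
- (ii) *If $K=K_{3,3}$ and $\sigma$ preserves each side, then $h$ preserves orientation exactly when $\sigma$ is even. If $\sigma$ is an involution exchanging the sides, then $h$ preserves orientation.*
- (iii) *If $K=W'_k$ or $W_k$ and $\sigma$ is the rotation, then $h$ preserves orientation.*

*Proof.* In each case we give an odd weighting and apply Lemma 1.

(i) Put $z(ij,kl)=\operatorname{sgn}(i,j,k,l,m)$, where $\{i,j,k,l,m\}=\{1,\dots,5\}$. This is symmetric, and the row of $ij$ is $\pm(kl+lm+mk)$. The usual drawing with one crossing shows that $z$ is odd. Clearly $\sigma z=\operatorname{sgn}(\sigma)z$.

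(ii) Label the sides $x_i$ and $y_i$ $(i\in\mathbb Z/3)$. Put
$$z(x_iy_j,x_ky_l)=\chi(k-i)\,\chi(l-j),\qquad\text{where }\chi(0)=0,\ \chi(\pm1)=\pm1.$$
This is symmetric, and each row is a 4-cycle. The usual drawing with one crossing shows that $z$ is odd. A transposition within one side negates $z$. An involution exchanging the sides can be labelled as $x_i\leftrightarrow y_i$, and then it preserves $z$.

(iii) Define $z$ on $W'_k$ by its rows:
$$
\begin{aligned}
z(e)&=\textstyle\sum_j s_j+\sum_j r_j,\\
z(\alpha_i)&=\beta_{i+1}+s_{i+1}+r_{i+1}-\beta_{i+2},\\
z(\beta_i)&=\alpha_{i-1}+s_{i-1}+r_{i-2}-\alpha_{i-2},\\
z(s_i)&=e+\beta_{i+1}+\alpha_{i-1}+\textstyle\sum_{j\ne i}s_j+\sum_{j\ne i-1,i}r_j,\\
z(r_i)&=e+\beta_{i+2}+\alpha_{i-1}+\textstyle\sum_{j\ne i,i+1}s_j+\sum_{j\ne i-1,i,i+1}r_j .
\end{aligned}
$$
Comparing coefficients shows that $z$ is symmetric. The rows are, in order, the rim and the cycles
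$$(b,v_{i+1},u_{i+1},v_{i+2}),\quad (a,u_{i-2},v_{i-1},u_{i-1}),\quad (a,b,v_{i+1},\dots,u_{i-1}),\quad (a,b,v_{i+2},\dots,u_{i-1}),$$
where the dots run forward along the rim. Each row is disjoint from its edge, so $z$ is a weighting.

For $W_k$, set $u_i=v_i$ and erase every $s_i$ from the formulas. Since $k\ge3$, each remaining row is still a cycle disjoint from its edge.

Both weightings are invariant under the rotation. Draw the rim as a circle, with $a$ inside and $b$ outside, so that the only crossing is between the axle and one rim edge. This crossing has weight $1$, so $z$ is odd. ∎

## 3. The conditions are necessary

Let $G\subset S^3$ be a complete multipartite graph preserved by an orientation-reversing homeomorphism $h$. The complement of $G$ is a connected open set. After composing $h$ with an isotopy supported there, we may assume that $h$ fixes a point outside $G$. So we may work in $\mathbb R^3$.

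Graphs of maximum degree at most $2$ are outerplanar. Hence:

> $(*)$ If $G-P$ has maximum degree at most $2$ for some part $P$, then $G$ is of type (C).

If some vertex has degree at most $2$, then $(*)$ applies to its part. So assume that all degrees are at least $3$. Then $h$ permutes the vertices and induces an automorphism $\sigma$. Replacing $h$ by an odd power, we may assume that the order $n$ of $\sigma$ is a power of $2$.

The *period* of a vertex or a part is the length of its $\sigma$-orbit. A permutation of $2$-power order on a set of odd size has a fixed point. Hence:

> $(\dagger)$ An odd part of period $k$ contains a vertex of period $k$.

### Four constraints

The automorphism $\sigma$ is induced by an orientation-reversing homeomorphism, and its even powers by orientation-preserving ones. Lemma 2 therefore gives the following constraints. After these, no more topology is needed.

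**(O1)** *The vertices fixed by $\sigma$ span a planar graph.*

Otherwise, by Kuratowski's theorem, $\sigma$ is the identity on a subdivided $K_5$ or $K_{3,3}$.

**(O2)** *$\sigma$ does not act on a $K_5$ subgraph as a product of two disjoint transpositions, or on a $K_{3,3}$ subgraph as an involution exchanging the sides.*

This is immediate from Lemma 2.

**(O3)** *Suppose an even power $\tau$ of $\sigma$ exchanges two vertices $u,u'$. Let $N$ be the set of $\tau$-fixed neighbours of $u$. Then no $\tau$-fixed vertex has three neighbours in $N$. If $u$ and $u'$ are adjacent, then $N$ spans no cycle.*

Indeed, $u'$ is also adjacent to all of $N$. A fixed vertex $x$ with three neighbours in $N$ gives a $K_{3,3}$ with one side $\{x,u,u'\}$. A cycle in $N$ and an edge $uu'$ give a subdivided $K_5$. On either graph $\tau$ would act as a single transposition.

**(O4)** *Suppose $\sigma$ fixes two adjacent vertices $a,b$. Let $u,v$ be vertices of the same period $k\ge 2$. Then their parts lie in the same orbit. If $k\ge4$, their parts are equal.*

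Put $u_i=\sigma^iu$ and $v_i=\sigma^iv$. First suppose that the two parts lie in different orbits. Then every $u_i$ is adjacent to every $v_j$. Since $a,b$ lie in different parts, as do $u,v$, we may name $a,b$ so that $au$ and $bv$ are edges. Then all $au_i$ and $bv_i$ are edges.

- If $k=2$, we obtain a $K_{3,3}$ with sides $\{a,v_0,v_1\}$ and $\{b,u_0,u_1\}$. On it $\sigma$ is even and preserves the sides, contrary to Lemma 2(ii).
- If $k\ge4$, we obtain a $W'_k$ rotated by $\sigma$, contrary to Lemma 2(iii).

Now suppose that $k\geq4$ and that the two parts are distinct but lie in one orbit. Then the part of $u$ is not invariant, so $u$ is adjacent to $\sigma u$, $a$ and $b$. The vertices $a,b,u_i$ carry a $W_k$ rotated by $\sigma$, again contrary to Lemma 2(iii).

### Case 1: $n\le2$

By (O2), two parts exchanged by $\sigma$ have size at most $2$.

*Suppose $\sigma$ fixes no two adjacent vertices.* By $(\dagger)$, at most one odd part is invariant. The other odd parts are singletons exchanged in pairs. By (O2) there are at most two such pairs. If there are two, then (O2) forbids a fixed vertex, so no odd part is invariant. Thus $G$ is of type (B).

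*Suppose $\sigma$ fixes two adjacent vertices.* By (O4), some orbit of parts contains all the moved vertices. Let $Q$ be the graph spanned by these parts. Then $G=F+Q$, and $F$ is planar by (O1). If $Q$ has two parts, it is $K_{1,1}$ or $K_{2,2}$. If $Q$ is a single odd part, it contains a fixed vertex, so $F+K_1$ is planar by (O1). Otherwise $Q$ is a single even part. In each case $G$ is of type (C).

### Case 2: $n\ge4$

The involution $\tau=\sigma^{n/2}$ is an even power of $\sigma$. It moves exactly the vertices of period $n$. If these all lie in one part $P$, then $G-P$ has maximum degree at most $2$ by (O3), and $(*)$ applies.

So assume that two different parts $P,P'$ contain vertices of period $n$. By (O4), $\sigma$ fixes no two adjacent vertices.

Let $E$ be the graph spanned by the vertices of period at most $2$. **We claim that $E$ has maximum degree at most $2$.** Apply (O3) to $\tau$, with $u$ in $P$ or in $P'$. If $E$ misses one of these parts, then $E$ lies in the corresponding set $N$, and the claim follows. If $E$ meets both, then (O3) applied to a vertex of $E\cap P$ gives $|E-P|\le2$. Likewise $|E-P'|\le2$. So either $|E|\le3$ or $E=K_{2,2}$, which proves the claim.

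Let $R$ be spanned by the parts that meet $E$. The other parts contain only vertices of period at least $4$, and we sort them as follows.

- The invariant parts have size divisible by $4$. They form $G_3$.
- The non-invariant even parts have even period. They form $2G_2$.
- The odd parts have period divisible by $4$, by $(\dagger)$. They form $4G_1$.

Thus $G=4G_1+2G_2+G_3+R$.

**If $E$ contains a cycle, then $G_1=\emptyset$.** Otherwise, take an odd part of period $k\ge4$ and a vertex $u$ of period $k$ in it. The even power $\sigma^{k/2}$ exchanges $u$ with a neighbour. It also fixes the vertices of $E$, all of which are adjacent to $u$. This contradicts (O3).

It remains to identify $R$. Let $S$ be a part of $R$, so that $S$ has period $1$ or $2$. Counting orbits gives $|S|\equiv|S\cap E|$ modulo $4$ in the first case, and modulo $2$ in the second. The graph $E$ is complete multipartite of maximum degree at most $2$, so there are five possibilities. Since $\sigma$ fixes no two adjacent vertices, they give:

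| $E$ | Consequence | Type |
|---|---|---|
| edgeless | $R$ has at most one part | (A1) |
| $K_{1,1}$ | the two parts are exchanged | (A2) |
| $K_{1,1,1}$ | two parts are exchanged, one is invariant, and $G_1=\emptyset$ | (A3) |
| $K_{2,1}$ | both parts are invariant | (A4) |
| $K_{2,2}$ | $G_1=\emptyset$, so every part of $G$ is even | (B) |

This proves necessity. ∎

## 4. The conditions are sufficient

**Type (C).** Draw $F$ in a horizontal plane. If $|Q|$ is odd, include one vertex of $Q$ and its edges in this planar drawing. Put half of the remaining vertices of $Q$ at generic points $p_i$ above the plane, and the others at their mirror images $\bar p_i$. Join them to the vertices of $F$ by straight segments.

If $Q=K_{1,1}$, add the segment $p_1\bar p_1$. If $Q=K_{2,2}$, add the quadrilateral $p_1p_2\bar p_2\bar p_1$. For generic $p_i$ the result is an embedding, and it is invariant under reflection in the plane.

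For the other two types, let $m\in\{2,4\}$. Consider the orientation-reversing isometry
$$\rho(w,t)=(e^{2\pi i/m}w,\,-t)$$
of $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$. Let $Y$ be the set of points whose orbits have fewer than $m$ elements. For $m=2$ it is $\{0,\infty\}$. For $m=4$ it is the circle $\{w=0\}\cup\{\infty\}$, on which $\rho$ acts as a reflection.

The following general position argument takes the place of the edge embedding lemma of [5].

**Lemma 3.** *Let $\sigma$ be an automorphism of $G$, linear on edges, with $\sigma^m=1$. Let $\Sigma$ be the set of points of $G$ whose orbits have fewer than $m$ elements. If $\Sigma$ embeds equivariantly in $Y$, then $G$ has an achiral embedding.*

*Proof.* Subdivide every edge at its midpoint, so that $\Sigma$ is a subgraph. Embed $\Sigma$ in $Y$, and send the remaining vertices equivariantly to distinct points outside $Y$.

The remaining edges fall into orbits of length $m$. For one edge in each orbit, join its ends by an arc whose interior lies in the connected set $S^3\setminus Y$. Let these arcs begin and end with short geodesic segments in generic directions, so that all translates of these segments have disjoint interiors.

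The quotient $(S^3\setminus Y)/\langle\rho\rangle$ is a 3-manifold. So after a small perturbation away from their ends, the open arcs project to disjoint embedded arcs that miss the images of the vertices. Their translates under $\rho$ complete a $\rho$-invariant embedding of $G$. ∎

**Type (B).** Take $m=2$. Let $\sigma$ exchange one pair of singleton parts for the lists $(1,1)$ and $(1,1,q)$, and two pairs for $(1,1,1,1)$. Inside every other part, let $\sigma$ pair off the vertices, fixing one if the part is odd.

Then $\Sigma$ consists of the fixed vertex, if there is one, and one edge midpoint for each exchanged pair of singletons. These are at most two points, so Lemma 3 applies.

**Type (A).** Case (A5) is contained in (B). In the other cases take $m=4$. Choose an induced subgraph $E$ of $R$ and define $\sigma$ on it as follows.

| Case | Vertices of $E$ | Action of $\sigma$ on $E$ |
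|---|---|---|
| (A1) | $0$, $1$, $2$ or $3$ vertices, according to the order of $R$ modulo $4$ | pairs them off, fixing at most one |
| (A2) | one from each part | reverses the edge |
| (A3) | one from each part | reflects the triangle, exchanging the vertices from the first two parts |
| (A4) | two from the even part, one from the odd part | reverses the path |

Deleting $E$ from $R$ leaves a pair of equal even parts in (A2) and (A3), which we call *paired*. Every other part of $R-E$ has size divisible by $4$. So we can extend $\sigma$ to an automorphism of $G$ that moves all vertices outside $E$ in 4-cycles and that

- permutes the four copies of $G_1$ cyclically;
- exchanges the two copies of $G_2$, and exchanges the paired parts;
- preserves every other part.

Now $\Sigma$ is the fixed set of $\sigma^2$. It consists of $E$ and the midpoints of the edges joining $v$ to $\sigma^2v$ for $v\in4G_1$. These midpoints are isolated in $\Sigma$, and $\sigma$ exchanges them in pairs.

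In each case $E$ embeds equivariantly in the circle $Y$ with its reflection. It fills the circle only in (A3), where $G_1=\emptyset$. So there is always room for the midpoints, and Lemma 3 applies. This completes the proof of the theorem. ∎

## References

1. E. Alkin, Yu. Khromin, A. Skopenkov, *Linking invariants of spatial graphs*, arXiv:2608.15860.
2. E. Flapan, *Rigidity of graph symmetries in the 3-sphere*, J. Knot Theory Ramifications 4 (1995), 373–388.
3. E. Flapan, W. Fletcher, *Intrinsic chirality of multipartite graphs*, J. Math. Chem. 51 (2013), 1853–1863; arXiv:1303.5131.
4. E. Flapan, W. Fletcher, R. Nikkuni, *Reduced Wu and generalized Simon invariants for spatial graphs*, Math. Proc. Cambridge Philos. Soc. 156 (2014), 521–544; arXiv:1309.2886.
5. E. Flapan, B. Mellor, R. Naimi, *Complete graphs whose topological symmetry groups are polyhedral*, Algebr. Geom. Topol. 11 (2011), 1405–1433.
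6. E. Flapan, N. Weaver, *Intrinsic chirality of complete graphs*, Proc. Amer. Math. Soc. 115 (1992), 233–236.
7. H. van der Holst, S. Norine, R. Thomas, *On 2-cycles of graphs*, arXiv:1711.04232.
8. E. R. van Kampen, *Komplexe in euklidischen Räumen*, Abh. Math. Sem. Univ. Hamburg 9 (1933), 72–78.
9. R. Nikkuni, K. Taniyama, *Symmetries of spatial graphs and Simon invariants*, Fund. Math. 205 (2009), 219–236; arXiv:0708.0066.
10. K. Taniyama, *Homology classification of spatial embeddings of a graph*, Topology Appl. 65 (1995), 205–228.
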